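\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\const}{\mathrm{const.}\,}

\title{A Short Proof of Asymptotic Normality for Sample Autocovariances\\ of High Frequency Sampled MCARMA Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fasen proved that the sample autocovariances of a multivariate continuous-time ARMA (MCARMA) process, observed at high frequency over a growing time interval, are jointly asymptotically normal. We give a short proof of this theorem, with the same assumptions and the same representation of the limit. The tools are It\^o's product rule, It\^o's isometry and the central limit theorem for iid random variables. A single variance identity both controls the approximation errors and identifies the limit, and the sampling grid enters this argument only through a deterministic Riemann sum. The proof also covers multivariate MA processes with absolutely summable coefficients.
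\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary: 62M10. Secondary: 60F05, 60G10.

\smallskip
\noindent\emph{Keywords:} autocovariance, central limit theorem, high-frequency data, It\^o isometry, L\'evy process, MCARMA process, moving average.

\section{Introduction}

This paper is about the estimation of dependence in multivariate time series in continuous time. The second order dependence of a centered stationary process $(Y_t)_{t\in\R}$ in $\R^d$ is described by its autocovariance function $\Gamma(h)=\E(Y_0Y_h^\top)$. Suppose that $Y_{\Delta_n},\ldots,Y_{n\Delta_n}$ are observed, where
\begin{equation}\label{grid}
\Delta_n\downarrow0\qquad\text{and}\qquad T_n:=n\Delta_n\to\infty .
\end{equation}
With $\overline Y_n=n^{-1}\sum_{k=1}^nY_{k\Delta_n}$, the usual estimator of $\Gamma(h)$ is
\begin{equation}\label{acf}
\widehat\Gamma_n(h)=\frac1n\sum_{k=1}^{n-h/\Delta_n}(Y_{k\Delta_n}-\overline Y_n)(Y_{k\Delta_n+h}-\overline Y_n)^\top,
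\qquad h\in\{0,\Delta_n,\ldots,(n-1)\Delta_n\}.
\end{equation}

For linear processes in discrete time, the asymptotic normality of sample autocovariances is classical; see \citet{Hannan}, \citet[Chapter~7]{BD} and, for multivariate versions of Bartlett's formula, \citet{SuLund}. For one-dimensional L\'evy driven moving averages on a fixed grid, it was proved by \citet{CL} through a formula for fourth moments and the central limit theorem for $m$-dependent sequences. \citet{NP} treat more general quadratic forms in that setting. Quadratic functionals of continuously observed one-dimensional processes are studied by \citet{PT} and \citet{BGT}.

For the MCARMA processes of \citet{MS} and the sampling scheme \eqref{grid}, the limit theorem is due to \citet[Theorem~4.1]{Fasen}. It requires only a finite fourth moment, imposes no rate on $\Delta_n$, and expresses the limit through a normal random matrix and a matrix-valued Brownian motion. We know of no proof other than the original one, which starts from a second order Beveridge--Nelson decomposition of the sampled process. The noise in this decomposition changes with $n$. The proof therefore needs a functional limit theorem for a triangular array, with a Lindeberg condition and a tightness estimate, as well as small-time asymptotics of fourth moments, a convergence theorem for stochastic integrals, and remainder estimates from \citet{FasenLimit}.

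Our aim is a proof that needs none of these steps. We leave the driving L\'evy process undiscretized and write the estimation error as a stochastic integral $I(K_n)$. The linear map $I$ does not depend on $n$, and the kernel $K_n$ is a deterministic Riemann sum. The variance of $I$ is expressed exactly through the Gaussian variables that appear in the limit. It then suffices to approximate $K_n$ in $L^2$ by a kernel whose integral is a sum of iid random variables.

The ingredients have precedents. \citet{PT} split a quadratic functional of an Ornstein--Uhlenbeck process into a single and a double integral, and then verify conditions on contractions of the kernel. Replacing a filter by its total mass is the idea behind \citet{Gordin} and \citet{PS}, and it also underlies Fasen's proof. Kernels of quadratic forms are rescaled and handled by dominated convergence in the long memory literature, for example in \citet{Spangenberg}. Approximation by independent blocks goes back to \citet{Bernstein}. What is new here is only the way these ideas are combined.

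In Section~\ref{sec:model} we recall the model. Section~\ref{sec:limit} contains the variance identity and a limit result for the integrals $I(K_n)$. Fasen's theorem is deduced in Section~\ref{sec:main}, and its counterpart in discrete time in Section~\ref{sec:MA}. In Sections~\ref{sec:limit} and~\ref{sec:main} the statements come first and the proofs follow in a subsection.

\subsubsection*{Notation}
The arrow $\Longrightarrow$ denotes convergence in distribution. Vectors and matrices carry the inner product $\langle A,B\rangle=\operatorname{tr}(A^\top B)$ and the associated norm $\|\cdot\|$. We write $\otimes$ for the Kronecker product and $\vect(A)$ for the vector of stacked columns of $A$. A standard matrix-valued Brownian motion has independent standard Brownian motions as entries. Finite constants, which may change from line to line, are denoted by $\mathrm{const}$.

\subsubsection*{Matrix and stochastic calculus}
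For matrices of matching sizes,
\begin{equation}\label{matrix}
\langle B^\top AC,X\rangle=\langle A,BXC^\top\rangle,\qquad
\langle C^\top A^\top B,X\rangle=\langle A,BX^\top C^\top\rangle .
\end{equation}
We use two rules of stochastic calculus; see \citet{Protter}.

\emph{Isometry.} Let $X$ be a centered L\'evy process such that $X_1$ has finite covariance matrix $R$, and let $H$ be predictable with $\int\E\|H_s\|^2ds<\infty$. Then $\int H_s^\top dX_s$ has mean zero and variance $\int\E(H_s^\top RH_s)\,ds$.

\emph{Product rule.} Real semimartingales $X,X'$ satisfy $d(XX')=X_-\,dX'+X'_-\,dX+d[X,X']$. If $dX=a^\top dL$ and $dX'=b^\top dL$, then $d[X,X']=\langle ab^\top,d[L]\rangle$, where $[L]$ is the matrix of quadratic covariations of the components of $L$.

\section{MCARMA processes}\label{sec:model}

Throughout, $(L_t)_{t\in\R}$ is a two-sided L\'evy process in $\R^m$ with L\'evy measure $\nu$ and
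\begin{equation}\label{moments}
\E(L_1)=0,\qquad \E\|L_1\|^4<\infty,\qquad \E(L_1L_1^\top)=\Sigma=SS^\top .
\end{equation}
Here $S\in\R^{m\times m}$ is any square root of $\Sigma$, possibly singular. We use the augmented filtration generated by the past increments of $L$. The moment condition is equivalent to $\int\|x\|^4\nu(dx)<\infty$ \citep[Theorem~25.3]{Sato}, so we may define
\[
\Upsilon:=\int_{\R^m}xx^\top\otimes xx^\top\,\nu(dx)=\int_{\R^m}\vect(xx^\top)\vect(xx^\top)^\top\,\nu(dx).
\]

\begin{Definition}
Let $p>q\ge0$ be integers, $P_1,\ldots,P_p\in\R^{d\times d}$ and $Q_0,\ldots,Q_q\in\R^{d\times m}$ with $Q_0\ne0$. Let $-\Lambda$ be the block companion matrix with blocks $I_d$ on the superdiagonal and last block row $(-P_p,\ldots,-P_1)$, and assume that its eigenvalues have negative real parts. Put $E=(I_d,0,\ldots,0)$ and $B=(B_1^\top,\ldots,B_p^\top)^\top$, where $B_j=0$ for $j<p-q$ and $B_j=Q_{q-p+j}-\sum_{i=1}^{j-1}P_iB_{j-i}$ otherwise. The causal MCARMA$(p,q)$ process is
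\begin{equation}\label{model}
Y_t=\int_\R f(t-s)\,dL_s,\qquad f(t)=Ee^{-\Lambda t}B\,\1_{(0,\infty)}(t).
\end{equation}
\end{Definition}

All we need to know about the kernel function is that, for some $c>0$,
\begin{equation}\label{kernel}
f=0\text{ on }(-\infty,0],\qquad f\text{ is continuous on }(0,\infty),\qquad \|f(t)\|\le\const e^{-ct}.
\end{equation}
In particular, $\Gamma(h)=\int_\R f(s)\Sigma f(s+h)^\top ds$ satisfies $\|\Gamma(h)\|\le\const e^{-c|h|}$.

As usual, we first study the simpler statistic
\[
\widehat\Gamma_n^*(h)=\frac1n\sum_{k=1}^nY_{k\Delta_n}Y_{k\Delta_n+h}^\top .
\]
Each of its entries is a quadratic form in the increments of $L$. We sort the products $dL_s\,dL_{s-u}^\top$ in such a form by the later time $s$ and the lag $u\ge0$. The lag $u=0$ will produce the normal random matrix in the limit, and the lags $u>0$ will produce the Brownian motion. The next section makes this precise.

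\section{A limit result for quadratic forms with finite fourth moments}\label{sec:limit}

\subsection{Quadratic forms in continuous time}

Let $M_t=[L]_t-t\Sigma$ be the centered quadratic variation of $L$. Its increments are the compensated sums of jumps
\[
M_t-M_s=\sum_{s<r\le t}(L_r-L_{r-})(L_r-L_{r-})^\top-(t-s)\int_{\R^m}xx^\top\nu(dx),\qquad s<t.
\]
Hence $(\vect(M),L)$ is a centered square integrable L\'evy process, and $\vect(M_1)$ has covariance matrix $\Upsilon$.

Let $\mu$ be Lebesgue measure on $[0,\infty)$ plus a unit mass at $0$. For measurable functions $\phi$ on $[0,\infty)$ and $K$ on $\R\times[0,\infty)$, both with values in $\R^{m\times m}$, put
\[
\|\phi\|_\mu^2=\int\|\phi(u)\|^2\,\mu(du),\qquad \|K\|_*^2=\int_\R\|K(s,\cdot)\|_\mu^2\,ds .
\]
If $\|K\|_*<\infty$, the quadratic form with kernel $K$ is
\begin{equation}\label{I}
I(K)=\int_\R\langle K(s,0),dM_s\rangle+\int_\R U_s^\top\,dL_s,\qquad U_s=\int_{(-\infty,s)}K(s,s-r)\,dL_r .
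\end{equation}
As always for iterated integrals, we take a predictable version of $U$, which is unique $\mathbb P\otimes ds$-almost everywhere. It obviously exists if $(r,s)\mapsto K(s,s-r)$ is a step function on rectangles contained in $\{r<s\}$. It exists in general because these step functions are dense in $L^2$ and $\int\E\|U_s\|^2ds\le\const\|K\|_*^2$.

We also define a Gaussian counterpart of $I$. Let $(W_u)_{u\ge0}$ be a standard Brownian motion in $\R^{m\times m}$, and let $W^*$ be an independent random matrix in $\R^{m\times m}$ with $\vect(W^*)\sim\mathcal N(0,\Upsilon)$. For $\|\phi\|_\mu<\infty$ put
\[
G(\phi)=\langle\phi(0),W^*\rangle+\int_0^\infty\langle\phi(u),S\,dW_u\,S^\top\rangle .
\]
This is a centered normal random variable, and by \eqref{matrix},
\begin{equation}\label{varG}
\E\,G(\phi)^2=\vect(\phi(0))^\top\Upsilon\vect(\phi(0))+\int_0^\infty\|S^\top\phi(u)S\|^2\,du\le\const\|\phi\|_\mu^2 .
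\end{equation}
Both $I$ and $G$ are linear. Part (a) of the next lemma is the variance identity that links them.

\begin{Lemma}\label{lem:ito}\mbox{}
\begin{itemize}
\item[(a)] If $\|K\|_*<\infty$, then $\E\,I(K)=0$ and
\[
\E\,I(K)^2=\int_\R\E\,G(K(s,\cdot))^2\,ds\le\const\|K\|_*^2 .
\]
\item[(b)] Let $a,b:\R\to\R^{d\times m}$ be bounded and square integrable, and let $X=\int_\R a\,dL$ and $X'=\int_\R b\,dL$. Then $X^\top X'-\E(X^\top X')=I(K)$, where
\[
K(s,0)=a(s)^\top b(s),\qquad K(s,u)=a(s)^\top b(s-u)+b(s)^\top a(s-u)\quad\text{for }u>0 .
\]
\end{itemize}
\end{Lemma}

The limit result concerns kernels that are Riemann sums.

\begin{Proposition}\label{prop:clt}
Assume \eqref{grid}. Let $g:\R\times[0,\infty)\to\R^{m\times m}$ be measurable, let $g(\cdot,u)$ have finitely many discontinuities for each $u$, and suppose that for some $c>0$,
\begin{equation}\label{gbound}
\|g(v,u)\|\le\const e^{-c(|v|+u)} .
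\end{equation}
Define
\[
K_n(s,u)=\Delta_n\sum_{k=1}^ng(k\Delta_n-s,u),\qquad \bar g(u)=\int_\R g(v,u)\,dv .
\]
Then $T_n^{-1/2}I(K_n)\Longrightarrow G(\bar g)$ as $n\to\infty$.
\end{Proposition}

Its proof uses the following deterministic fact, which removes the sampling grid.

\begin{Lemma}\label{lem:riemann}
In the setting of Proposition~\ref{prop:clt}, let $\overline K_n(s,u)=\1_{(0,T_n]}(s)\,\bar g(u)$. Then $T_n^{-1}\|K_n-\overline K_n\|_*^2\to0$.
\end{Lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
(a) By \eqref{I}, $I(K)$ is the integral of $(\vect(K(s,0)),U_s)$ with respect to $(\vect(M),L)$. We apply the isometry. The mixed term vanishes, since $K(s,0)$ is deterministic and $\E(U_s)=0$. Thus $I(K)$ is centered and
\[
\E\,I(K)^2=\int_\R\Big[\vect(K(s,0))^\top\Upsilon\vect(K(s,0))+\E\|S^\top U_s\|^2\Big]\,ds .
\]
The isometry also gives $\E\|S^\top U_s\|^2=\int_0^\infty\|S^\top K(s,u)S\|^2du$. Now compare with \eqref{varG}.

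(b) Suppose first that $a$ and $b$ have compact support, and write $X_t,X_t'$ for the integrals over $(-\infty,t]$. The product rule, summed over the $d$ components, gives
\[
X^\top X'=\int_\R\langle a(s)^\top b(s),d[L]_s\rangle+\int_\R\big(a(s)^\top X'_{s-}+b(s)^\top X_{s-}\big)^\top dL_s .
\]
The expression in parentheses is $U_s$, and $d[L]_s=dM_s+\Sigma\,ds$. Hence $X^\top X'$ equals $I(K)$ plus a constant, and by (a) this constant is $\E(X^\top X')$. In general, apply this to $a\1_{[-R,R]}$ and $b\1_{[-R,R]}$ and let $R\to\infty$. The products converge to $X^\top X'$ in $L^1(\mathbb P)$. The kernels converge to $K$ in $\|\cdot\|_*$ by dominated convergence, so their integrals converge to $I(K)$ by (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:riemann}]
We may assume $\Delta_n\le1\le T_n$. The substitution $s=T_nx$ gives
\begin{equation}\label{rescale}
T_n^{-1}\|K_n-\overline K_n\|_*^2=\int_\R\int\big\|K_n(T_nx,u)-\1_{(0,1]}(x)\bar g(u)\big\|^2\,\mu(du)\,dx .
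\end{equation}
Fix $x$ and $u$, and let $v_n\in[v,v+\Delta_n)$ be $v$ rounded up to the grid $\Delta_n\Z-T_nx$. Then
\[
K_n(T_nx,u)=\int_{-T_nx}^{T_n(1-x)}g(v_n,u)\,dv .
\]
The integrand tends to $g(v,u)$ for almost every $v$, and its norm is at most $\const e^{-c(|v|+u)}$. The interval of integration exhausts $\R$ if $0<x<1$ and moves off to infinity if $x\notin[0,1]$. Hence $K_n(T_nx,u)\to\1_{(0,1]}(x)\bar g(u)$ for $x\ne0,1$. Moreover, $|v|\ge|x|-1$ on this interval, so $\|K_n(T_nx,u)\|\le\const e^{-c(|x|+u)}$. Dominated convergence in \eqref{rescale} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Fix $\ell>0$. We keep only those pairs of times $s-u,s$ that lie in the same interval $((j-1)\ell,j\ell]$. That is, we put
\[
D_j(s,u)=\bar g(u)\,\1_{\{(j-1)\ell+u<s\le j\ell\}},\qquad N_n=\lfloor T_n/\ell\rfloor .
\]
By \eqref{I},
\[
I(D_j)=\langle\bar g(0),M_{j\ell}-M_{(j-1)\ell}\rangle+\int_{((j-1)\ell,\,j\ell]}\Big(\int_{((j-1)\ell,\,s)}\bar g(s-r)\,dL_r\Big)^{\!\top}dL_s .
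\]
For every $j$ this is the same function of the increments of $L$ on the $j$th interval. So the $I(D_j)$ are iid, and they do not depend on $n$. The classical central limit theorem and Lemma~\ref{lem:ito}(a) give
\begin{equation}\label{iid}
T_n^{-1/2}\sum_{j=1}^{N_n}I(D_j)\Longrightarrow\mathcal N(0,\sigma_\ell^2),\qquad
\sigma_\ell^2=\frac{\E\,I(D_1)^2}{\ell}=\frac1\ell\int_0^\ell\E\,G(\bar g\1_{[0,s)})^2\,ds .
\end{equation}
By \eqref{varG}, the last integrand tends to $\sigma^2:=\E\,G(\bar g)^2$ as $s\to\infty$. Hence $\sigma_\ell^2\to\sigma^2$ as $\ell\to\infty$.

For fixed $u$, the sum $\sum_{j\le N_n}D_j(\cdot,u)$ equals $\bar g(u)$ on a subset of $(0,T_n]$ of measure $N_n(\ell-u)^+$ and vanishes elsewhere. Therefore, as $n\to\infty$,
\begin{align*}
\frac1{T_n}\Big\|\overline K_n-\sum_{j=1}^{N_n}D_j\Big\|_*^2
&=\int\Big(1-\frac{N_n(\ell-u)^+}{T_n}\Big)\|\bar g(u)\|^2\,\mu(du)\\
&\to\int\min(u/\ell,1)\,\|\bar g(u)\|^2\,\mu(du)=:\varepsilon_\ell^2 ,
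\end{align*}
and $\varepsilon_\ell\to0$ as $\ell\to\infty$. Together with Lemma~\ref{lem:riemann} and Lemma~\ref{lem:ito}(a), this yields
\[
\limsup_{n\to\infty}\,T_n^{-1/2}\,\E\Big|I(K_n)-\sum_{j=1}^{N_n}I(D_j)\Big|\le\const\varepsilon_\ell
\]
with a constant independent of $\ell$. By \eqref{iid}, for every $\theta\in\R$,
\[
\limsup_{n\to\infty}\Big|\E\,e^{i\theta I(K_n)/\sqrt{T_n}}-e^{-\theta^2\sigma^2/2}\Big|
\le\const|\theta|\,\varepsilon_\ell+\big|e^{-\theta^2\sigma_\ell^2/2}-e^{-\theta^2\sigma^2/2}\big| .
\]
The right-hand side tends to $0$ as $\ell\to\infty$.
\end{proof}

\section{Asymptotic normality of the sample autocovariances of MCARMA models}\label{sec:main}

With $W^*$ and $W$ as in Section~\ref{sec:limit}, define for $h\ge0$
\begin{equation}\label{Z}
\begin{aligned}
Z(h)={}&\int_0^\infty f(s)W^*f(s+h)^\top ds
+\int_0^\infty\Big[\int_0^\infty f(s)S\,dW_u\,S^\top f(s+u+h)^\top\Big]ds\\
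&+\int_0^\infty\Big[\int_0^\infty f(s+u-h)S\,dW_u^\top S^\top f(s)^\top\Big]ds .
\end{aligned}
\end{equation}
By \eqref{kernel}, the integrals over $s$ converge absolutely in $L^2(\mathbb P)$.

\begin{Proposition}\label{prop:star}
Let $Y$ be the MCARMA process \eqref{model}, and assume \eqref{grid} and \eqref{moments}. Then for every finite set $\mathcal H\subset[0,\infty)$, as $n\to\infty$,
\[
\Big(\sqrt{n\Delta_n}\,\big(\widehat\Gamma_n^*(h)-\Gamma(h)\big)\Big)_{h\in\mathcal H}\Longrightarrow(Z(h))_{h\in\mathcal H}.
\]
\end{Proposition}

Passing to the estimator \eqref{acf} gives the main result, which is Theorem~4.1 of \citet{Fasen}.

\begin{Theorem}\label{thm:main}
Let $Y$ be the MCARMA process \eqref{model}, and assume \eqref{grid} and \eqref{moments}. Let $\mathcal H$ be a finite subset of $\bigcap_{n\ge n_0}\{0,\Delta_n,\ldots,(n-1)\Delta_n\}$ for some $n_0\in\N$. Then as $n\to\infty$,
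\[
\Big(\sqrt{n\Delta_n}\,\big(\widehat\Gamma_n(h)-\Gamma(h)\big)\Big)_{h\in\mathcal H}\Longrightarrow(Z(h))_{h\in\mathcal H}.
\]
\end{Theorem}

\begin{Remark}\mbox{}
\begin{itemize}
\item[(a)] In \citet{Fasen}, $S$ and $W^*$ are written $\Sigma_L^{1/2}$ and $W^*(\Upsilon)$. The statement there also asks for a sequence $l_n$ with $n/l_n\to\infty$ and $l_n\Delta_n\to\infty$. We do not use it, and under \eqref{grid} one can always take $l_n=\sqrt{n/\Delta_n}$.
\item[(b)] The proof applies to every moving average whose kernel function satisfies \eqref{kernel}.
\item[(c)] For $d=m=1$ and $\Sigma>0$, \eqref{Z} becomes $Z(h)=\Sigma^{-1}\Gamma(h)W^*+\int_0^\infty[\Gamma(u+h)+\Gamma(u-h)]\,dW_u$. Since $\Gamma$ is then even, we recover the version of Bartlett's formula in \citet{Fasen}:
\[
\E(Z(s)Z(t))=\frac{\Upsilon}{\Sigma^2}\,\Gamma(s)\Gamma(t)+\int_\R\Gamma(u+s)\big[\Gamma(u+t)+\Gamma(u-t)\big]\,du .
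\]
\end{itemize}
\end{Remark}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
We use the Cram\'er--Wold device. Fix matrices $A_h\in\R^{d\times d}$, $h\in\mathcal H$, and put $F(v)=\sum_hA_hf(v+h)$. Then
\[
\sum_h\langle A_h,Y_tY_{t+h}^\top\rangle=\Big(\int_\R f(t-s)\,dL_s\Big)^{\!\top}\int_\R F(t-s)\,dL_s .
\]
By Lemma~\ref{lem:ito}(b), this variable minus its mean is the quadratic form with kernel $(s,u)\mapsto g(t-s,u)$, where
\begin{equation}\label{g}
g(v,0)=f(v)^\top F(v),\qquad g(v,u)=f(v)^\top F(v+u)+F(v)^\top f(v+u)\quad\text{for }u>0 .
\end{equation}
By \eqref{kernel}, $g(\cdot,u)$ has finitely many discontinuities. Also, $g(v,u)$ vanishes for $v\le-\max\mathcal H$ and has norm at most $\const e^{-c(v+u)}$ otherwise, so \eqref{gbound} holds. Summing over $t=\Delta_n,\ldots,n\Delta_n$ and applying Proposition~\ref{prop:clt}, we obtain
\[
\sum_h\big\langle A_h,\sqrt{T_n}\,(\widehat\Gamma_n^*(h)-\Gamma(h))\big\rangle=T_n^{-1/2}I(K_n)\Longrightarrow G(\bar g).
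\]

It remains to read off the limit. The map $G$ is linear and bounded by \eqref{varG}, and $\int_\R\|g(v,\cdot)\|_\mu\,dv<\infty$. Hence $G(\bar g)=\int_\R G(g(v,\cdot))\,dv$. By \eqref{g} and \eqref{matrix},
\begin{equation}\label{identify}
\begin{aligned}
G(g(v,\cdot))=\sum_h\Big\langle A_h,\ &f(v)W^*f(v+h)^\top+\int_0^\infty f(v)S\,dW_u\,S^\top f(v+u+h)^\top\\
&+\int_0^\infty f(v+u)S\,dW_u^\top S^\top f(v+h)^\top\Big\rangle .
\end{aligned}
\end{equation}
Integrate over $v\in\R$, with $s=v$ in the first two terms and $s=v+h$ in the third. Since $f(s)=0$ for $s\le0$, this gives $G(\bar g)=\sum_h\langle A_h,Z(h)\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is the usual correction for the sample mean, as in \citet[Proposition~7.3.4]{BD}. Let $\overline Y_{n,h}=n^{-1}\sum_{k=1}^nY_{k\Delta_n+h}$. Extending the sum in \eqref{acf} up to $k=n$ and expanding it shows that
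\[
\widehat\Gamma_n^*(h)-\widehat\Gamma_n(h)=\overline Y_n\overline Y_{n,h}^\top+\frac1n\sum_{k=n-h/\Delta_n+1}^n(Y_{k\Delta_n}-\overline Y_n)(Y_{k\Delta_n+h}-\overline Y_n)^\top .
\]
By stationarity and the exponential decay of $\Gamma$,
\[
\E\|\overline Y_{n,h}\|^2=\E\|\overline Y_n\|^2\le\frac1n\sum_{j\in\Z}|\operatorname{tr}\Gamma(j\Delta_n)|\le\frac{\const}{T_n}.
\]
By the Cauchy--Schwarz inequality, the same bound holds for $\E\|\overline Y_n\overline Y_{n,h}^\top\|$, and each of the $h/\Delta_n$ terms in the sum over $k$ has expected norm at most $4\E\|Y_0\|^2$. Hence
\[
\sqrt{T_n}\,\E\|\widehat\Gamma_n^*(h)-\widehat\Gamma_n(h)\|\le\const T_n^{-1/2}\to0,
\]
and the theorem follows from Proposition~\ref{prop:star}.
\end{proof}

\section{Asymptotic normality of the sample autocovariances of MA models}\label{sec:MA}

Theorem~5.1 of \citet{Fasen} is the analogue of Theorem~\ref{thm:main} in discrete time. It is stated under the additional condition $\sum_jj\|C_j\|^2<\infty$, and Remark~5.1 there suggests that absolute summability of the coefficients should suffice. The argument above confirms this. Asymptotic normality itself is classical in this setting \citep[see][]{Hannan}, so the point is only that the same proof gives Fasen's form of the limit.

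\begin{Theorem}
Let $(\xi_k)_{k\in\Z}$ be iid in $\R^m$ with $\E(\xi_1)=0$, $\E\|\xi_1\|^4<\infty$ and $\E(\xi_1\xi_1^\top)=SS^\top$. Let $Y_k=\sum_{j\ge0}C_j\xi_{k-j}$, where $C_j\in\R^{d\times m}$, $\sum_j\|C_j\|<\infty$ and $C_j=0$ for $j<0$. Let $N^*,N^{(1)},N^{(2)},\ldots$ be independent centered normal matrices in $\R^{m\times m}$ such that $\vect(N^*)$ has the same covariance matrix as $\vect(\xi_1\xi_1^\top)$ and each $N^{(u)}$ has independent standard normal entries. Define $\widehat\Gamma_n$ by \eqref{acf} with $\Delta_n=1$. Then, jointly for $h$ in any finite subset of $\N_0$,
\[
\sqrt n\,\big(\widehat\Gamma_n(h)-\Gamma(h)\big)\Longrightarrow
\sum_{j=0}^\infty C_j\Big[N^*C_{j+h}^\top+\sum_{u=1}^\infty\big(SN^{(u)}S^\top C_{j+h+u}^\top+SN^{(u)\top}S^\top C_{j+h-u}^\top\big)\Big].
\]
\end{Theorem}

\begin{proof}
Replace $ds$ and $dv$ by counting measure on $\Z$ and $\mu$ by counting measure on $\N_0$. Put $f(j)=C_j$ and
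\begin{align*}
I(K)&=\sum_{s\in\Z}\Big[\langle K(s,0),\xi_s\xi_s^\top-SS^\top\rangle+\sum_{u\ge1}\langle K(s,u),\xi_s\xi_{s-u}^\top\rangle\Big],\\
G(\phi)&=\langle\phi(0),N^*\rangle+\sum_{u\ge1}\langle\phi(u),SN^{(u)}S^\top\rangle .
\end{align*}
The terms of $I(K)$ are centered and orthogonal, and each has the same variance as the corresponding term of $G(K(s,\cdot))$. This gives Lemma~\ref{lem:ito}(a). Part (b) follows for finitely supported $a,b$ by expanding the product, and in general by the same truncation as before.

The function $g$ in \eqref{g} satisfies $\|g(v,\cdot)\|_\mu\le\const(\|f(v)\|+\|F(v)\|)$, which is summable in $v$. Since $K_n(s,u)=\sum_v\1_{(0,n]}(s+v)g(v,u)$, the triangle inequality and dominated convergence give
\[
n^{-1/2}\|K_n-\overline K_n\|_*\le\sum_{v\in\Z}\sqrt{2\min(|v|/n,1)}\;\|g(v,\cdot)\|_\mu\to0 .
\]
This replaces Lemma~\ref{lem:riemann}. The proofs of Proposition~\ref{prop:clt} (with integer $\ell$) and Proposition~\ref{prop:star} now carry over. So does that of Theorem~\ref{thm:main}, because $\sum_j\|\Gamma(j)\|<\infty$. The stated form of the limit results from the substitution $j=v+u$ in the third term of \eqref{identify}.
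\end{proof}

\end{document}
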